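\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\ct{\operatorname{ct}}
\newcommand\ord{\operatorname{ord}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}_3^{\textup{can}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}

\begin{document}
\title[Canonical thresholds via Riemann--Roch]{Accumulation points of 3-fold canonical thresholds via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J.-J.~Chen and of Han, Liu and Luo that 3-fold canonical thresholds accumulate exactly at $0,\frac12,\frac13,\dots$. The classification of divisorial contractions and the case analysis based on it are replaced by one equation, obtained from Reid's Riemann--Roch formula. The same equation gives the ascending chain condition for canonical thresholds of 3-fold pairs.
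\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$.

Log canonical thresholds satisfy the ascending chain condition (ACC), and their accumulation points come from one dimension lower. Both facts are due to Hacon, McKernan and Xu \cite{HMX}, after McKernan and Prokhorov \cite{MP} had found the accumulation points for 3-folds.

This note concerns the corresponding questions for canonical singularities. A pair $(X,\Delta)$ is \emph{canonical} if the discrepancy $a(F,X,\Delta)$ is non-negative for every exceptional divisor $F$ over $X$. Given a $\bQ$-factorial projective 3-fold $X$, a canonical pair $(X,B)$ with $B\ge0$, and a nonzero effective $\bR$-divisor $S$, put
\[
\ct(X,B;S)=\sup\{\lambda\ge 0 \mid (X,B+\lambda S)\text{ is canonical}\}.
\]
Let $\cT$ be the set of these numbers for $B=0$ and $S$ integral.

Prokhorov \cite{Pro} showed that $\cT$ misses the interval $(\frac56,1)$. The ACC for $\cT$ was proved by Stepanov \cite{Ste} for smooth $X$ and by J.-J.~Chen \cite{Che19} in general. Our purpose is to give a simpler proof of the next theorem, found independently by Chen \cite[Theorem 1.1]{Che22} and by Han, Liu and Luo \cite[Theorem 1.8]{HLL}.

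\begin{thm}\label{main}
A real number is an accumulation point of $\cT$ if and only if it is $0$ or $1/k$ for an integer $k\ge2$.
\end{thm}

The method also proves their second theorem (\cite[Theorem 1.2]{Che22}, \cite[Theorem 1.7]{HLL}).

\begin{thm}\label{pair}
Let $I\subset[0,1]$ and $J\subset\bR_{>0}$ satisfy the descending chain condition (DCC). Then the thresholds $\ct(X,B;S)$, where $B$ has coefficients in $I$ and $S$ has coefficients in $J$, satisfy the ACC.
\end{thm}

The proofs in \cite{Che22} and \cite{HLL} depend on the explicit classification of 3-fold divisorial contractions, due mainly to Kawakita \cite{Kk01,Kk02,Kk03,Kk05}. So does the later determination of the whole set $\cT$ by Chen, Chen and Wu \cite{CCW}. In \cite{Che22}, for instance, contractions of large discrepancy are written as weighted blow-ups. Auxiliary weights are then chosen separately at smooth, $cA$, $cA/n$, $cD$ and $cD/2$ points.

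We use neither that classification nor any earlier theorem on sets of thresholds. Let $Y\to Z$ be a contraction of a divisor $E$ to a point which computes $c\in\cT$. Intersecting $K_Y+cS_Y$ with $E^2$ and applying Riemann--Roch, we find that $t=1/c$ satisfies
\begin{equation}\label{key}
t\Bigl(2-\sum_q v_q\Bigl(1-\frac{v_q}{r_q}\Bigr)\Bigr)=N+\sum_q l_q\frac{v_q^2}{r_q},
\qquad 0\le l_q\le t,
\end{equation}
with integers $N,l_q,v_q,r_q$ and at most three indices $q$. When $t$ is bounded, only the $r_q$ can be unbounded. Letting them grow proves Theorem \ref{main}.

Besides the 3-fold minimal model program (MMP), vanishing and duality, we quote Reid's formula and two local results of Kawamata. These three facts are stated at the start of Section 2. They belong to the classical theory of terminal singularities and rely on the Mori--Reid description of such singularities, as the earlier proofs also do. We do not recover the explicit list of \cite{CCW}.

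Several ingredients are borrowed. Proposition \ref{examples} uses Stepanov's examples, and Proposition \ref{contraction} is a variant of Corti's extraction \cite[(2.10)]{Cor}. Taking differences of Reid's formula along $E$ is Kawakita's technique. Formula \eqref{degree}, which we reprove, is the first step of his classification \cite[Section 2]{Kk05}. Kawamata blow-ups of $Y$ are used in explicit coordinates to constrain thresholds in \cite{Che19,CCW}. In \cite{HLL}, divisors of minimal discrepancy bound coefficients and Reid's formula bounds Cartier indices. The comparison of two terms of a monotone subsequence in Section 3 follows the pattern of \cite{Ste}. The new step is to combine \eqref{degree} with the congruence \eqref{congruence} and the bound $l_q\le t$, and to observe that nothing more about the contraction is needed.

\section{Proof of Theorem \ref{main}}

We follow the terminology of \cite{KM}; for the 3-fold MMP with real boundaries see \cite{Sho}. The strict transform of a divisor $D$ on a model $Y$ is written $D_Y$, and $\chi(D)$ means $\chi(\cO_Y(D))$ for a Weil divisor $D$ on $Y$.

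Let $Y$ be a $\bQ$-factorial projective terminal 3-fold. The \emph{index} of $P\in Y$ is the least $\rho\ge1$ such that $\rho K_Y$ is Cartier at $P$. We use the following facts.
\begin{enumerate}
\item[(F1)] \cite[Corollary 5.2]{Km88} For every Weil divisor $D$ and every $P\in Y$, there is an integer $i$ such that $D-iK_Y$ is Cartier at $P$. We then write $D\sim iK_Y$ at $P$.
\item[(F2)] \cite{Km92} If $P$ has index $\rho>1$, then some divisor over $Y$ with centre $P$ has discrepancy $1/\rho$.
\item[(F3)] \cite[Theorem 10.2]{Rei} Each point $P$ of index $\rho>1$ has a finite \emph{basket} of quotient singularities $Q$, of types $\frac1{r_Q}(1,-1,w_Q)$ with $r_Q\mid\rho$, such that every Weil divisor $D$ satisfies
\[
\chi(D)=\chi(\cO_Y)+\frac{D(D-K_Y)(2D-K_Y)+D\cdot c_2(Y)}{12}+\sum_Q A_Q(i_Q).
\]
The sum runs over all the baskets, and $D\sim i_QK_Y$ at $Q$, meaning at the point $P$ to which $Q$ belongs. The term $D\cdot c_2(Y)$ is linear in $D$. The $r_Q$-periodic function $A_Q$ is given by
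\[
A_Q(0)=0,\qquad A_Q(i+1)-A_Q(i)=\beta_Q(iw_Q)-\frac{r_Q^2-1}{12r_Q},
\]
where $\beta_Q(x)=\bar x(r_Q-\bar x)/(2r_Q)$ and $\bar x\in[0,r_Q)$ is the residue of $x$ modulo $r_Q$.
\end{enumerate}

The two halves of Theorem \ref{main} are Propositions \ref{examples} and \ref{limit}. The three propositions between them establish \eqref{key}, with a boundary included for use in Section 3.

\begin{prop}\label{examples}
The numbers $0$ and $1/k$, for $k\ge2$, are accumulation points of $\cT$.
\end{prop}

\begin{proof}
It suffices to show that $c=\frac1k+\frac1m\in\cT$ for coprime $k,m\ge2$ (cf.\ \cite[Theorem 3.6]{Ste}). Take the closure in $\bP^3$ of $\{x^k+y^m+z^{km}=0\}\subset\bC^3$. An embedded resolution at infinity gives a smooth projective $X\supset\bC^3$ and a surface $S\subset X$ that is singular only at the origin.

Let $\sigma\colon Y\to X$ be the blow-up of the origin with weights $(m,k,1)$. Its exceptional divisor $E$ has discrepancy $k+m$, and $\ord_ES=km$. Hence $\ct(X,0;S)\le c$ and $K_Y+cS_Y=\sigma^*(K_X+cS)$. The only singularities of $Y$ are the terminal points $\frac1m(-1,k,1)$ and $\frac1k(m,-1,1)$. In the three charts, $S_Y$ is defined by
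\[
1+y^m+z^{km},\qquad x^k+1+z^{km},\qquad x^k+y^m+1,
\]
so it is smooth and avoids both points. Since $c\le1$, the pair $(Y,cS_Y)$ is canonical, and therefore so is $(X,cS)$.
\end{proof}

Now let $X,B,S$ be as in the introduction, and assume that $c=\ct(X,B;S)>0$. Let $D_j$ be the prime components of $B+S$, and write
\[
B=\sum b_jD_j,\qquad S=\sum s_jD_j,\qquad \Delta=B+cS=\sum\delta_jD_j.
\]

\begin{prop}\label{contraction}
We have $\delta_j\le1$ for all $j$. There are $\bQ$-factorial projective terminal 3-folds $Y$ and $Z$, birational over $X$, and a $K_Y$-negative extremal divisorial contraction $\sigma\colon Y\to Z$ over $X$ with the following properties: $(Y,\Delta_Y)$ is canonical, $K_Y+\Delta_Y$ is numerically trivial over $Z$, and $S_Y$ is $\sigma$-ample.
\end{prop}

\begin{proof}
Choose a log resolution $g\colon W\to X$ on which the $D_{j,W}$ are disjoint. After blowing up a general curve on each $D_{j,W}$, we may assume that each $1-b_j-\lambda s_j$ occurs as the discrepancy of a $g$-exceptional divisor with respect to $(X,B+\lambda S)$. A pair on a smooth variety is canonical if its boundary has smooth support and coefficients at most $1$. Hence $(X,B+\lambda S)$ is canonical exactly when the finitely many $g$-exceptional divisors have non-negative discrepancy. It follows that $(X,\Delta)$ is canonical, that $\delta_j\le1$, and that some $g$-exceptional prime divisor $F$ has $a(F,X,\Delta)=0$ and $\ord_FS>0$.

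Write $K_W+\Delta_W=g^*(K_X+\Delta)+G$, where $G\ge0$ is exceptional and does not contain $F$. A $(K_W+\Delta_W)$-MMP over $X$ contracts no divisors other than components of $G$, and by the negativity lemma it contracts all of those. So it ends with a model $V$ which contains $F$ and on which $K_V+\Delta_V$ is the pull-back of $K_X+\Delta$.

The 3-fold $V$ is terminal. Indeed, every exceptional divisor $T$ over $V$ satisfies
\[
a(T,V,0)\ge a(T,V,\Delta_V)\ge a(T,W,\Delta_W)\ge0.
\]
By \cite[Lemma 3.38]{KM}, the middle inequality is strict unless $V\dashrightarrow W$ is an isomorphism at the generic point of the centre of $T$. In that case $V$ is smooth at this point, and again $a(T,V,0)>0$.

Next run a $K_V$-MMP over $X$, with models $h_i\colon V_i\to X$ and $V_0=V$. Each $V_i$ is terminal. Also $K_{V_i}+\Delta_{V_i}=h_i^*(K_X+\Delta)$, so $(V_i,\Delta_{V_i})$ is canonical. With $M_i=h_i^*S-S_{V_i}$, we have
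\[
K_{V_i}-h_i^*K_X=h_i^*\Delta-\Delta_{V_i}\ge cM_i\ge0.
\]
On the last model the left side is exceptional and nef over $X$, so $M_i=0$ there by the negativity lemma. But $M_0$ contains $F$. Choose $i$ with $M_i\ne0$ and $M_{i+1}=0$. As $M_{i+1}$ is the push-forward of $M_i$, this step contracts a divisor $E$, and $M_i$ is a positive multiple of $E$. Thus $S_{V_i}=h_i^*S-M_i$ is ample over $V_{i+1}$, and we take $Y=V_i$ and $Z=V_{i+1}$.
\end{proof}

\begin{prop}\label{RR}
Suppose that $\sigma$ contracts its exceptional divisor $E$ to a point. For each $Q$ in the baskets of $Y$, choose $e_Q\ge0$ with $E\sim e_QK_Y$ at $Q$. Let $v_Q$ be the integer in $[0,r_Q/2]$ congruent to $\pm e_Qw_Q$ modulo $r_Q$. Then
\begin{equation}\label{degree}
K_Y\cdot E^2=2-\sum_Qv_Q\Bigl(1-\frac{v_Q}{r_Q}\Bigr).
\end{equation}
Moreover, if $D$ is a Weil divisor with $D\sim-l_QK_Y$ at each $Q$, then
\begin{equation}\label{congruence}
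-D\cdot E^2\equiv\sum_Ql_Q\frac{v_Q^2}{r_Q}\pmod{\bZ}.
\end{equation}
\end{prop}

\begin{proof}
Consider the integer $\Phi(D)=\chi(D+E)+\chi(D-E)-2\chi(D)$. By (F3),
\begin{equation}\label{second}
\Phi(D)=D\cdot E^2-\tfrac12K_Y\cdot E^2+\sum_Q\phi_Q(-l_Q),
\end{equation}
where $\phi_Q(i)=A_Q(i+e_Q)+A_Q(i-e_Q)-2A_Q(i)$. Drop the subscript $Q$ for a moment. Since $\beta$ is even and $r$-periodic,
\begin{gather*}
\phi(0)=\sum_{j=0}^{e-1}\beta(jw)-\sum_{j=1}^{e}\beta(-jw)=-\beta(v)=-\frac v2\Bigl(1-\frac vr\Bigr),\\
\phi(i+1)-\phi(i)=\beta(iw+v)+\beta(iw-v)-2\beta(iw).
\end{gather*}
For every integer $x$ we have $\beta(x)\equiv x(r-x)/(2r)$ modulo $\bZ$, so the last expression is congruent to $-v^2/r$. Hence $\phi(-l)-\phi(0)\equiv lv^2/r$. Now \eqref{congruence} follows from \eqref{second}, because $\Phi(D)-\Phi(0)\in\bZ$.

By \eqref{second} and the value of $\phi(0)$, formula \eqref{degree} says that $\Phi(0)=-1$. The sheaves $\cO_Y(D)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}, so Serre duality gives $\chi(D)=-\chi(K_Y-D)$. Therefore
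\[
\Phi(0)=\bigl(\chi(K_Y)-\chi(K_Y-E)\bigr)-\bigl(\chi(\cO_Y)-\chi(-E)\bigr).
\]
Both $-K_Y$ and $-E$ are $\sigma$-ample. By Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM}, the four sheaves on the right have no higher direct images under $\sigma$. Since $E$ has positive discrepancy over $Z$, we have $\sigma_*\cO_Y(K_Y-E)=\sigma_*\cO_Y(K_Y)=\cO_Z(K_Z)$, so the first bracket is $0$. Since $\sigma_*\cO_Y(-E)$ is the ideal of the point $\sigma(E)$, the second is $1$.
\end{proof}

\begin{prop}\label{numerical}
There are integers $r_q\ge2v_q\ge2$, $l_{jq}\ge0$ and $N_j$, with $q$ in a finite and possibly empty set, such that the numbers
\[
d=2-\sum_qv_q\Bigl(1-\frac{v_q}{r_q}\Bigr),\qquad m_j=N_j+\sum_ql_{jq}\frac{v_q^2}{r_q}
\]
have the following properties:
\begin{enumerate}
\item[(a)] $d>0$, all $m_j\ge0$, and $\sum_js_jm_j>0$;
\item[(b)] $\sum_j\delta_jm_j=d$;
\item[(c)] $\sum_j\delta_jl_{jq}\le1$ for every $q$.
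\end{enumerate}
In particular $0<d\le2-\frac12\sum v_q$, so $\sum v_q\le3$.
\end{prop}

\begin{proof}
Take $\sigma$ from Proposition \ref{contraction}, with exceptional divisor $E$, and let $\gamma$ be a nonzero class in the contracted ray. No $D_{j,Y}$ equals $E$, so $D_{j,Y}\cdot\gamma\ge0$. By Proposition \ref{contraction}, the numbers $d=-K_Y\cdot\gamma$ and $m_j=D_{j,Y}\cdot\gamma$ therefore satisfy (a) and (b). We must choose $\gamma$ so that they have the stated form and (c) holds.

Suppose that $\sigma(E)$ is a curve. Terminal 3-folds have isolated singularities. So over a general hyperplane section of $Z$, the map $\sigma$ is a nontrivial birational morphism of smooth surfaces, and it contracts a $(-1)$-curve $C$ lying in the smooth locus of $Y$. Then $K_Y\cdot C=-1$ by adjunction, and $D_{j,Y}\cdot C\in\bZ$. Take $\gamma=2C$ and no indices $q$.

Suppose that $\sigma(E)$ is a point. As $-E|_E$ is ample, we may take $\gamma=-E^2$. Let $P\in Y$ have index $\rho>1$, let $F$ be a divisor over $P$ as in (F2), and put
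\[
l_{jP}=\rho\cdot\ord_FD_{j,Y}.
\]
This is a non-negative integer, since $\rho D_{j,Y}$ is Cartier at $P$ by (F1). Because $(Y,\Delta_Y)$ is canonical,
\[
0\le\rho\cdot a(F,Y,\Delta_Y)=1-\sum_j\delta_jl_{jP}.
\]
Choose $i$ such that $D_{j,Y}-iK_Y$ is Cartier at $P$. The coefficient of $F$ in the pull-back of this divisor is an integer. It is also congruent to $(l_{jP}+i)/\rho$ modulo $\bZ$, because $F$ has discrepancy $1/\rho$. Hence $D_{j,Y}\sim-l_{jP}K_Y$ at $P$.

Let $q$ run over the basket elements $Q$ with $v_Q\ne0$, and put $l_{jq}=l_{jP}$ when $Q$ belongs to $P$. Then (c) holds, and Proposition \ref{RR} gives the formulas for $d$ and $m_j$.
\end{proof}

\begin{prop}\label{limit}
Every nonzero accumulation point of $\cT$ is $1/k$ for some integer $k\ge2$.
\end{prop}

\begin{proof}
Let $c\in\cT$ be positive and put $t=1/c$. Here the $s_j$ are positive integers and $\delta_j=cs_j\le1$, so $t\ge1$. With $N=\sum s_jN_j$ and $l_q=\sum s_jl_{jq}$, properties (b) and (c) become \eqref{key}. Since $0<d\le2$ and $\sum v_q^2/r_q\le\frac32$, we have $|N|\le2t$.

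Now let $1/t_n$ be distinct elements of $\cT$ with $t_n\to k\in\bR$. We show that $k$ is an integer greater than $1$. The $t_n$ are bounded, so after passing to a subsequence, the set of indices $q$ and the integers $v_q,l_q,N$ in \eqref{key} do not depend on $n$. We may also assume that there is a set $U$ of indices such that $r_{q,n}\to\infty$ for $q\in U$, while $r_{q,n}=r_q$ is constant for $q\notin U$. The set $U$ is nonempty, since otherwise \eqref{key} would make $t_n$ constant.

The positive numbers $d=d_n$ converge to
\[
d_\infty=2-\sum_{q\in U}v_q-\sum_{q\notin U}v_q\Bigl(1-\frac{v_q}{r_q}\Bigr)\ge0,
\]
and the limit of \eqref{key} is
\begin{equation}\label{lim}
kd_\infty=N+\sum_{q\notin U}l_q\frac{v_q^2}{r_q}.
\end{equation}
Subtracting \eqref{key} from \eqref{lim} gives
\[
(k-t_n)\,d_\infty=\sum_{q\in U}(t_n-l_q)\frac{v_q^2}{r_{q,n}}.
\]
The $t_n$ are distinct and $t_n\ge l_q$, so the right side is positive for large $n$. Therefore $d_\infty>0$ and $k>t_n\ge1$.

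From $d_\infty>0$ we get $\sum_{q\in U}v_q+\frac12\sum_{q\notin U}v_q<2$. As $U$ is nonempty, this forces $\sum_{q\in U}v_q=1$ and $\sum_{q\notin U}v_q\le1$. If there is no index outside $U$, then $d_\infty=1$, and \eqref{lim} gives $k=N$. Otherwise there is exactly one such index $q$, and $v_q=1$. Then $d_\infty=1/r_q$, and \eqref{lim} gives $k=Nr_q+l_q$. In either case $k$ is an integer. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{pair}}

Assume that there is a strictly increasing sequence of positive thresholds, and apply Proposition \ref{numerical} to each term. The nonzero elements of $I$ and $J$ are bounded away from $0$, and so are the thresholds. Hence there is an $\epsilon>0$ with $\delta_j\ge\epsilon$ for all $j$ and all terms. Discard the indices $j$ with $m_j=0$; this preserves (a), (b) and (c).

By (b) and (c) we have $m_j\le2/\epsilon$ and $l_{jq}\le1/\epsilon$, so the $N_j$ are bounded. The number of indices $j$ is bounded too. Indeed, by (c) at most $3/\epsilon$ of them have some $l_{jq}\ne0$. The others have $m_j=N_j\ge1$, so by (b) there are at most $2/\epsilon$ of those.

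Pass to a subsequence along which both index sets and all of $v_q,l_{jq},N_j$ are constant. By the DCC, we may also assume that each of $b_j,s_j,r_q$ is non-decreasing. Take two terms $c<c'$, and mark the data of the second with primes. Then $\delta_j'-\delta_j\ge(c'-c)s_j'$. Using (a), then (b) for both terms, and finally (c), we obtain
\begin{align*}
0<\sum_j(\delta_j'-\delta_j)m_j'
&=(d'-d)-\sum_j\delta_j(m_j'-m_j)\\
&=\sum_q\Bigl(1-\sum_j\delta_jl_{jq}\Bigr)\Bigl(\frac{v_q^2}{r_q'}-\frac{v_q^2}{r_q}\Bigr)\le0.
\end{align*}
This contradiction proves Theorem \ref{pair}. \qed

\end{document}
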